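\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[mathscr]{euscript}

\newcommand{\R}{\mathscr{R}}
\newcommand{\p}{\mathscr{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\triv}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}
\title[Branching Rules for $\GL(3)$]{Branching Rules for Irreducible Representations of $\GL(3)$ over a non-archimedean local field}
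\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field with integer ring $\R$. We decompose into irreducibles the restriction to $K=\GL(3,\R)$ of every irreducible smooth representation of $\GL(3,F)$. For a generic representation the multiplicities and dimensions are governed by the conductors of its twists by characters, and only twists of spherical harmonics can occur more than once. As a special case we complete the decomposition of the ramified principal series begun by Campbell and Nevins.
\end{abstract}
\maketitle

\section{Introduction}

Seen from a maximal compact subgroup $K$, an admissible representation of a $p$-adic group is a direct sum of finite-dimensional pieces, each occurring finitely often. The branching problem asks for the list of these $K$-types. With it comes a second question: which invariants of the representation does the list remember? For $\GL(2)$ Casselman \cite{Cas} answered both. The restriction is multiplicity free, and for generic representations all but finitely many $K$-types depend only on the central character.

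In higher rank neither statement survives. Mackey theory leads to double coset spaces whose size depends on the residue field, and even when the intertwining numbers can be computed they do not reveal the irreducible summands.

Let $F$ be a non-archimedean local field with integer ring $\R$, and put $G=\GL(3,F)$ and $K=\GL(3,\R)$. In this paper we solve the branching problem for every irreducible smooth representation $\pi$ of $G$, with no hypothesis on the characteristic of $F$ or on its residue field. The essential case is that of generic $\pi$, where the answer is as follows. The characters $\omega$ of $\R^\times$ form an ultrametric space, and the conductors of the twists $\pi\omega^{-1}$ attach an integer $D(\Omega)$ to each ball $\Omega$ in this space. At level $\ell$, a ball of radius $\mu$ with $1\leq\mu\leq\ell$ contributes two, one or no $K$-types according as $D(\Omega)$ is less than, equal to or greater than $\ell+2\mu$. These $K$-types are distinct and have multiplicity one. All the others are twists of spherical harmonics.

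The paper is organized as follows. Section~\ref{S:notation} fixes notation and collects known results. In Section~\ref{S:model} we compute an eigenspace of $\pi$ which meets every $K$-type of a given level. The decomposition (Theorem~\ref{T:main}) and the dimensions (Theorem~\ref{T:dim}) are obtained in Section~\ref{S:irred}. In Section~\ref{S:compare} we show that at large level two generic representations with the same central character differ only by spherical harmonics. Section~\ref{S:examples} contains examples.

The branching problem for principal series of $\GL(3)$ was taken up by Campbell and Nevins \cite{CNu,CN}. They split the restriction into summands $V_{\mathtt c}$, determined the double cosets which support intertwining operators, and proved that several families of the $V_{\mathtt c}$ are irreducible. Onn and Singla \cite{OS} completed the decomposition in the unramified case. In the ramified case, Dagar \cite{Dag} decomposed the principal series of $\GL(3,\R/\p^\ell)$ when two of the relative conductors equal $\ell$, and Parashar \cite{Par} decomposed all of them for $\ell=2$. These papers realize the constituents as induced representations, which we do not attempt; ours are specified by generating vectors in the Whittaker model. For supercuspidal representations of depth zero, see Nevins \cite{Nev}.

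Several of our ideas have antecedents. The multiplicities of the spherical harmonics are due to Humphries \cite{Hum}, and rest on the theory of newforms \cite{JPSS81,Ree}. The use of the Kirillov model in branching problems goes back to Casselman. Playing the two maximal parabolic subgroups against each other is the method of the converse theorem for $\GL(3)$ \cite{JPSS79}, and Theorem~\ref{T:model} is in the spirit of the comparison between compact eigenvectors and degenerate Whittaker models in \cite{MW}.

\section{Notation and Background}\label{S:notation}

Let $\p=\varpi\R$ be the maximal ideal of $\R$ and $\Fq$ the residue field. Fix a character $\psi$ of $F$ which is trivial on $\R$ but not on $\p^{-1}$. Representations are smooth and complex. Let $K_\ell$ be the $\ell$th principal congruence subgroup of $K$, with $K_0=K$. A \emph{$K$-type} is an irreducible representation of $K$, and its \emph{level} is the least $\ell\geq1$ such that $K_\ell$ acts trivially.

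Write $u_{ij}(x)=1+xE_{ij}$ and $d(a)=\diag(1,a,1)$. For $S\subseteq F$ set $U_{ij}(S)=\{u_{ij}(x)\colon x\in S\}$, and abbreviate $U_{ij}(\R)$ to $U_{ij}$. Let $B$ be the upper triangular subgroup of $K$, and let $P$ and $P'$ be the subgroups of $K$ defined by $g_{31}=g_{32}=0$ and by $g_{21}=g_{31}=0$. Put
$$
U=U_{13}U_{23},\qquad Q=U_{21}\,d(\R^\times),\qquad U'=U_{12}U_{13},\qquad Q'=U_{32}\,d(\R^\times).
$$
Let $w_0$ be the antidiagonal permutation matrix. The automorphism $g\mapsto w_0\,{}^tg^{-1}w_0$ exchanges the primed and unprimed groups. Of two statements which correspond under this symmetry we prove only one.

If $\ell\geq2$, a representation $V$ of $K/K_\ell$ decomposes as $\bigoplus V_A$, with $A\in M_3(\Fq)$, where $1+\varpi^{\ell-1}C$ acts on $V_A$ by $\psi(\varpi^{-1}\tr(AC))$. We have $gV_A=V_{gAg^{-1}}$. The \emph{support} of a subset of $V$ is the set of $A$ at which one of its elements has a nonzero component. The support of a $K$-type is a conjugacy class, and the $K$-type is \emph{regular} if this class consists of cyclic matrices.

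\subsection{Conductors of twists}
Let $\Xi$ be the group of characters of $\R^\times$, extended to $F^\times$ by $\omega(\varpi)=1$. Write $c(\omega)$ for the conductor exponent and $\Xi_\mu=\{\omega\colon c(\omega)\leq\mu\}$. Thus $|\Xi_0|=1$ and $|\Xi_\mu|=q^{\mu-1}(q-1)$ for $\mu\geq1$. We write $\pi\omega$ for $\pi\otimes(\omega\circ\det)$, and define $c(\pi)$ by $\epsilon(s,\pi,\psi)=\epsilon(0,\pi,\psi)q^{-sc(\pi)}$.

Let $\pi$ be an irreducible generic representation of $G$. It is parabolically induced from essentially square-integrable representations $\delta$ of groups $\GL(n,F)$ \cite{Zel}, and its $L$- and $\epsilon$-factors are the products of theirs. For each $\delta$ choose $\chi\in\Xi$ minimizing $c(\delta\chi^{-1})$, and put $r=c(\delta\chi^{-1})/n$. Then $r=0$ if $n=1$, $r=(n-1)/n$ for a twisted Steinberg representation, and $r\geq1$ otherwise. Listing each pair $(\chi,r)$ $n$ times gives three pairs $(\chi_i,r_i)$. Set
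$$
t_i(\omega)=\max\{r_i,c(\omega\chi_i^{-1})\},\qquad b(\omega)=\sum_{i=1}^3\max\{1,t_i(\omega)\}.
$$
For a principal series, the $r_i$ vanish and the $\chi_i$ are the restrictions to $\R^\times$ of the inducing characters. We use the following standard facts.
\begin{enumerate}[(F1)]
\item We have $c(\pi\omega^{-1})=t_1(\omega)+t_2(\omega)+t_3(\omega)$; see \cite{Bus} and \cite[Proposition~2.2]{Cor}. The inverses of $L(s,\pi\omega^{-1})$ and $L(s,\tilde\pi\omega)$ are polynomials in $q^{-s}$ with constant term $1$. Their degree is the number of $\delta$ with $r<1$ and $\chi=\omega$, which equals $b(\omega)-c(\pi\omega^{-1})$.
\item The depth of $\pi\omega^{-1}$ is $\max_i\max\{0,t_i(\omega)-1\}$. For $\ell\geq1$, it has a nonzero $K_\ell$-fixed vector if and only if its depth is at most $\ell-1$, that is, if and only if $t_i(\omega)\leq\ell$ for all $i$. The same holds for each $\delta$. See \cite{Bus,MP2} and also \cite{MY}.
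\item Suppose that an irreducible representation of $\GL(n,F)$ contains a character of a Moy--Prasad quotient $G_{x,\rho}/G_{x,\rho+}$ with $\rho>0$. Its depth equals $\rho$ if the coset dual to this character contains no nilpotent element, and is less than $\rho$ otherwise \cite{MP1}.
\end{enumerate}

\begin{definition}
A \emph{ball of radius $\mu\geq0$} is a coset $\Omega$ of $\Xi_\mu$ in $\Xi$, the radius being part of the datum. For any $\omega\in\Omega$ set
$$
D(\Omega)=\sum_{i=1}^3\max\{\mu,t_i(\omega)\},\qquad \kappa(\Omega)=\#\{i\colon t_i(\omega)\leq\mu\}.
$$
These do not depend on $\omega$. The pair $(\ell,\Omega)$ is \emph{admissible} if $\mu\leq\ell$ and $D(\Omega)\leq\ell+2\mu$. An admissible pair is \emph{balanced} if $D(\Omega)=\ell+2\mu$.
\end{definition}

\begin{lemma}\label{L:balls}
Let $\Omega$ be a ball of radius $\mu\geq1$.
\begin{enumerate}[(i)]
\item If $\Omega'\subseteq\Omega$ has radius $n\leq\mu$ and $c(\pi\omega^{-1})\neq D(\Omega')$ for some $\omega\in\Omega'$, then $D(\Omega)\geq D(\Omega')+\mu-n$.
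\item We have $b(\omega)\leq D(\Omega)$ on $\Omega$. If $\mu=1$ or $\kappa(\Omega)\leq1$, equality holds for some $\omega\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) some $t_i(\omega)$ is less than $n$, and the corresponding term of $D$ grows from $n$ to $\mu$. In (ii) the inequality is clear, and it is an equality for all $\omega$ if $\mu=1$ or $\kappa(\Omega)=0$. Otherwise let $i$ be the index counted by $\kappa(\Omega)$. As $\mu\geq2$, there is an $\omega\in\Omega$ with $c(\omega\chi_i^{-1})=\mu$, and it gives equality.
\end{proof}

\subsection{Spherical harmonics}\label{S:harmonics}
Let $\zeta$ be the restriction to $\R^\times$ of the central character of $\pi$, and let $\omega\in\Xi$. The group $K$ acts by right translation on the locally constant functions of primitive row vectors $\xi\in\R^3$ which are homogeneous of degree $\zeta\omega^{-3}$. For each $\ell\geq c(\zeta\omega^{-3})$ this space has exactly one irreducible constituent trivial on $K_\ell$ and (if $\ell>0$) not on $K_{\ell-1}$, and it is their direct sum \cite[\S2]{Hum}. Denote by $\eta_{\ell,\omega}$ the twist of this constituent by $\omega\circ\det$. We call it a \emph{harmonic}. Put
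$$
\beta_\ell=q^{2\ell-4}(q^2-1)(q^2+q+1).
$$
Then $\eta_{0,\omega}=\omega\circ\det$, and $\dim\eta_{\ell,\omega}=q^{2\ell-2}(q^2+q+1)$ if $\ell=c(\zeta\omega^{-3})\geq1$. In the remaining cases the dimension is $q^2+q$ for $\ell=1$ and $\beta_\ell$ for $\ell\geq2$. The following is proved in \cite[\S4]{Hum}.

\begin{proposition}\label{P:Hum}
If $\pi$ is irreducible and generic, then $\eta_{\ell,\omega}$ occurs in $\pi$ with multiplicity $\max\{0,\ell+1-c(\pi\omega^{-1})\}$.
\end{proposition}

This subsection also disposes of the non-generic representations. By \cite{Zel}, such a representation is either a character or the infinite-dimensional constituent of the representation induced from a character $(\omega_1\circ\det)\otimes\omega_2$ of $\GL(2,F)\times\GL(1,F)$. The induced representation restricts to the sum of the $\eta_{\ell,\omega_1}$ with $\ell\geq c(\omega_2\omega_1^{-1})$. When it is reducible it has one other constituent, a character, which accounts for the term $\ell=0$. From now on $\pi$ is irreducible and generic.

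\section{Determination of an eigenspace for the unipotent radical}\label{S:model}

Fix $\ell\geq1$, and let $\theta$ denote the character $g\mapsto\psi(\varpi^{-\ell}g_{13})$ of either $U$ or $U'$, or of their $F$-points. For a representation $V$ of $K/K_\ell$, let $X(V)$ and $X'(V)$ be the $\theta$-eigenspaces of $U$ and $U'$. They are stable under $Q$ and $Q'$ respectively. Set $\FF v=\int_\R u_{12}(y)v\,dy$. The relation
\begin{equation}\label{E:heis}
u_{23}(x)u_{12}(y)=u_{13}(-xy)u_{12}(y)u_{23}(x)
\end{equation}
shows that $\FF\colon X(V)\to X'(V)$ is a bijection, with inverse $q^\ell\int_\R u_{23}(x)\,dx$. We use $\FF$ to transport the action of $Q'$ to $X(V)$. Thus $X(V)$ carries actions of $Q$ and of $Q'$, which agree on $d(\R^\times)$. For a subspace $Y$, write $Y[\omega]$ for its $\omega$-eigenspace under $d(\R^\times)$.

Assume for the rest of this section that $\pi^{K_\ell}\neq0$, and put $X=X(\pi^{K_\ell})$. Let $\lambda_0$ be a nonzero Whittaker functional for the character $\psi(g_{12}+g_{23})$ of the upper unipotent subgroup of $G$. Set $\lambda(v)=\lambda_0(hv)$ and $\lambda'(v)=\lambda_0(h'v)$, where
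$$
h=\begin{bmatrix}0&1&0\\1&0&0\\0&0&\varpi^\ell\end{bmatrix},\qquad
h'=\begin{bmatrix}1&0&0\\0&0&\varpi^\ell\\0&\varpi^\ell&0\end{bmatrix}.
$$
Then $\lambda$ transforms by $\theta$ under $U(F)$ and by $\psi$ under $U_{21}(F)$, while $\lambda'$ transforms by $\theta$ under $U'(F)$ and by $\psi$ under $U_{32}(F)$. For $a\in F^\times$ define
$$
f_v(a)=\lambda(d(a)v),\qquad f'_v(a)=\lambda'(d(a)^{-1}v).
$$
Note that $f'_{\FF v}=f'_v$. The element $u_{21}(x)$ multiplies $f_v(a)$ by $\psi(ax)$, and $u_{32}(x)$ multiplies $f'_v(a)$ by $\psi(ax)$.

\begin{theorem}\label{T:model}
The maps $v\mapsto f_v$ and $v\mapsto f'_v$ are injective on $X$. Let $\omega\in\Xi_\ell$, and put $c=c(\pi\omega^{-1})$ and $z=q^{-s}$. There is a linear isomorphism $v\mapsto R_v$ from $X[\omega]$ onto the span of the $z^m$ with $-\ell\leq m\leq2\ell-c$, such that
\begin{align}
\sum_m f_v(\varpi^m)q^mz^m&=L(s,\pi\omega^{-1})R_v(z),\label{E:f}\\
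\sum_m f'_v(\varpi^m)z^{-m}&=q^{-\ell}\epsilon(0,\pi\omega^{-1},\psi)\,z^{c-\ell}L(1-s,\tilde\pi\omega)R_v(z).\label{E:fprime}
\end{align}
\end{theorem}

\begin{proof}
Let $\tilde X\supseteq X$ be the space of vectors in $\pi$ which are fixed by $B\cap K_\ell$ and on which $U$ acts by $\theta$. Define $\tilde X'$ likewise with $U'$. As above, $\FF\colon\tilde X\to\tilde X'$ is a bijection.

\emph{Step 1. The map $v\mapsto f_v$ is a bijection from $\tilde X$ onto the set of $(1+\p^\ell)$-invariant functions of the form $f_w$, $w\in\pi$. Moreover $v\in\tilde X$ is fixed by $P\cap K_\ell$ if and only if $f_v$ is supported in $\p^{-\ell}$.}

Embed $\GL(2,F)$ in the upper left corner of $G$. By the existence of the Kirillov model \cite{BZ}, a vector $w$ is determined by the function $g\mapsto\lambda(gw)$ on $\GL(2,F)$. For such $g$,
\begin{equation}\label{E:row}
\lambda(g\,u_{13}(y_1)u_{23}(y_2)w)=\psi(\varpi^{-\ell}(g_{11}y_1+g_{12}y_2))\,\lambda(gw).
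\end{equation}
For $m\geq1$ let $J_m$ be the group of matrices $\left[\begin{smallmatrix}1+x&y\\0&1\end{smallmatrix}\right]$ with $x,y\in\p^m$. The first row of $g$ is congruent to $(1,0)$ modulo $\p^m$ exactly when $g=u_{21}(x)d(a)j$ with $j\in J_m$, and this expression is unique. Given a function $f$ on $F^\times$, let $\Phi_m(f)$ take the value $\psi(x)f(a)$ at such $g$ and vanish elsewhere. If $v\in\tilde X$, then \eqref{E:row} gives $\lambda(gv)=\Phi_\ell(f_v)(g)$. This proves injectivity.

Now suppose that $f_w$ is $(1+\p^\ell)$-invariant, and choose $m\geq\ell$ with $w\in\pi^{K_m}$. Let $w_1$ be the projection of $w$ onto the $\theta$-eigenspace of $U_{13}(\p^{\ell-m})U_{23}(\p^{\ell-m})$. By \eqref{E:row}, $\lambda(gw_1)=\Phi_m(f_w)(g)$. Hence $v=\sum_{j\in J_\ell/J_m}jw_1$ satisfies $\lambda(gv)=\Phi_\ell(f_w)(g)$. This function is right invariant under $J_\ell$ and $d(1+\p^\ell)$, and the centre of $K_\ell$ acts trivially on $\pi$. Together with \eqref{E:row} this shows that $v\in\tilde X$, and $f_v=f_w$.

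Finally, $\GL(2,F)\cap K_\ell=(Q\cap K_\ell)J_\ell$. So $\Phi_\ell(f_v)$ is right invariant under this group exactly when $f_v$ is fixed by $U_{21}(\p^\ell)$, that is, supported in $\p^{-\ell}$. This completes Step~1. By symmetry the same holds for $\tilde X'$, $f'$ and $P'$.

\emph{Step 2. A vector $v\in\tilde X$ lies in $X$ if and only if $f_v$ and $f'_v$ are supported in $\p^{-\ell}$.}

Necessity is clear. Conversely, by Step~1, $v$ is fixed by $P\cap K_\ell$ and $\FF v$ by $P'\cap K_\ell$. The latter group is normalized by $B$ and $v\in\C[B]\FF v$, so it also fixes $v$. Let $m$ be least such that $K_m$ fixes $v$, and suppose that $m>\ell$. Then $U_{31}(\p^{m-1})$ does not fix $v$.

Put $e=(m-\ell)/4$ and $\rho=\ell-1+2e$. Let $x$ be the point of the standard apartment at which both simple roots take the value $e$. The group $G_{x,\rho}$ is generated by diagonal matrices in $K_{\lceil\rho\rceil}$ and the $U_{ij}(\p^n)$ with $n+(j-i)e\geq\rho$. Apart from $U_{13}(\p^{\ell-1})$ and $U_{31}(\p^{m-1})$, these generators lie in $P\cap K_\ell$ or $P'\cap K_\ell$. The corresponding generators of $G_{x,\rho+}$ are $U_{13}(\p^\ell)$ and $U_{31}(\p^m)$, so $G_{x,\rho+}$ fixes $v$. Some component of $v$ therefore affords a character of $G_{x,\rho}/G_{x,\rho+}$ represented by $y_1\varpi^{-\ell}E_{31}+y_2\varpi^{-m}E_{13}$, with $y_1,y_2\in\R^\times$. For every matrix in the dual coset, the sum of the principal $2\times2$ minors has valuation $-\ell-m$, so none is nilpotent. By (F3), $\pi$ has depth $\rho>\ell-1$. This contradicts $\pi^{K_\ell}\neq0$.

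\emph{Step 3.} We recall the theory of $\GL(3)\times\GL(1)$ \cite[Theorem~2.7]{JPSS83}. As $W$ runs over the Whittaker model, the integrals
$$
\Psi(W)=\int_{F^\times}W(\diag(a,1,1))\,\omega^{-1}(a)|a|^{s-1}\,d^\times a
$$
fill out $L(s,\pi\omega^{-1})\C[z,z^{-1}]$. With $s_2$ the permutation matrix of $(2\;3)$, put
$$
\tilde\Psi(W)=\int_{F^\times}\int_FW\bigl(w_0\,\diag(a^{-1},1,1)\,u_{12}(-x)\,s_2\bigr)\,\omega(a)|a|^{-s}\,dx\,d^\times a.
$$
Then $\tilde\Psi(W)/L(1-s,\tilde\pi\omega)=\epsilon(s,\pi\omega^{-1},\psi)\,\Psi(W)/L(s,\pi\omega^{-1})$. Here $\R$ and $\R^\times$ have volume one.

Take $v\in\tilde X[\omega]$ and $W(g)=\lambda_0(ghv)$. Then $W(\diag(a,1,1))=f_v(a)$. By Step~1, \eqref{E:f} defines an isomorphism $v\mapsto R_v$ from $\tilde X[\omega]$ onto $\C[z,z^{-1}]$. Since $h'=w_0s_2h\,d(\varpi^\ell)$, the value of $W$ appearing in $\tilde\Psi(W)$ is
$$
\lambda'\bigl(d(\varpi^\ell a)^{-1}u_{23}(-\varpi^\ell x)v\bigr).
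$$
This equals $f'_v(\varpi^\ell a)$ if $\varpi^\ell x\in\R$. Otherwise it vanishes, by \eqref{E:heis} and the invariance of $v$ under $U_{12}(\p^\ell)$. The functional equation thus becomes \eqref{E:fprime}.

The $L$-factors in \eqref{E:f} and \eqref{E:fprime} are power series with constant term $1$, in $z$ and in $z^{-1}$ respectively. So $f_v$ is supported in $\p^{-i}$ if and only if all exponents of $R_v$ are at least $-i$, and $f'_v$ is supported in $\p^{-j}$ if and only if they are all at most $j+\ell-c$. Step~2 now finishes the proof.
\end{proof}

For $0\leq i,j\leq\ell$, let $X^{i,j}$ be the space of $v\in X$ with $f_v$ supported in $\p^{-i}$ and $f'_v$ supported in $\p^{-j}$. Equivalently, $v$ is fixed by $U_{21}(\p^i)\subset Q$ and by $U_{32}(\p^j)\subset Q'$. For a ball $\Omega\subseteq\Xi_\ell$ put $X^{i,j}(\Omega)=\bigoplus_{\omega\in\Omega}X^{i,j}[\omega]$.

For $n\geq1$, let $e_{\omega,n}$ be the function equal to $\omega$ on $\varpi^{-n}\R^\times$ and to zero elsewhere. If $\Omega$ is a ball of radius $n$, let $E(\Omega)$ be the span of the $e_{\omega,n}$ with $\omega\in\Omega$. This is an irreducible representation of $Q$, since each character of $U_{21}\simeq\R$ of conductor $n$ occurs in it once and $d(\R^\times)$ permutes these transitively. Distinct balls give inequivalent representations. We identify $v\in X$ with $f_v$, so that it makes sense to ask whether $E(\Omega)\subseteq X$. The representations $E'(\Omega)$ of $Q'$ are defined in the same way, using $f'_v$ and $\omega^{-1}$.

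\begin{corollary}\label{C:model}
Let $\omega\in\Xi_\ell$ and $0\leq i,j\leq\ell$.
\begin{enumerate}[(i)]
\item The space $X^{i,j}[\omega]$ corresponds to the exponents $-i\leq m\leq j+\ell-c(\pi\omega^{-1})$. Its dimension is $\max\{0,i+j+\ell+1-c(\pi\omega^{-1})\}$.
\item For $1\leq n\leq i$, we have $e_{\omega,n}\in X^{i,j}$ if and only if $b(\omega)\leq\ell+n+j$.
\item Each $E(\Omega)$ occurs at most once in $X$. If $Y\subseteq X$ is $Q$-stable and $f_v(\varpi^{-n})\neq0$ for some $v\in Y[\omega]$ and $n\geq1$, then $Y\supseteq E(\omega\Xi_n)$.
\item The space $X^{0,0}[\omega]$ is $X(V)$, where $V$ is the $\eta_{\ell,\omega}$-isotypic part of $\pi$.
\end{enumerate}
The symmetric statements hold for $E'$ and $Q'$.
\end{corollary}

\begin{proof}
Part (i) was shown at the end of the preceding proof. The Laurent polynomial attached to $e_{\omega,n}$ is a multiple of $z^{-n}L(s,\pi\omega^{-1})^{-1}$, so (ii) follows from (i) and (F1). For (iii), the functions on $\p^{-\ell}\setminus\{0\}$ decompose under $Q$ into the functions on $\R\setminus\{0\}$, where $U_{21}$ acts trivially, and the inequivalent irreducible representations $E(\Omega)$.

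For (iv) we may twist so that $\omega=\triv$. Consider a $K_\ell$-invariant homogeneous function of $\xi$ which is a $\theta$-eigenvector for $U$. It vanishes at $\xi$ unless $\theta$ is trivial on the stabilizer of $\xi$ modulo $\p^\ell$, that is, unless $\xi_1\in\R^\times$ and $\xi_2\in\p^\ell$. On this set it is a multiple of $\zeta(\xi_1)\psi(\varpi^{-\ell}\xi_3/\xi_1)$. So $X(\eta_{\ell,\triv})$ is a line, which is fixed by $Q$. Its image under $\FF$ is given by the same formula on the set $\xi_1\in\R^\times$, and is fixed by $Q'$. Hence $X(V)\subseteq X^{0,0}[\triv]$, and the dimensions agree by (i) and Proposition~\ref{P:Hum}.
\end{proof}

\section{Irreducibility}\label{S:irred}

A subrepresentation $V$ of $\pi^{K_\ell}$ gives a subspace $X(V)$ which is stable under $Q$ and $Q'$. We begin with a partial converse, and then exhibit a supply of stable subspaces.

\begin{proposition}\label{P:generate}
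Let $\ell\geq2$ and $\omega\in\Xi_\ell$, and let $V$ be a representation of $K/K_\ell$ with central character $\zeta$. Let $Y\subseteq X(V)$ be a nonzero subspace which is stable under $Q$ and $Q'$, and on which $Q\cap K_{\ell-1}$ and $Q'\cap K_{\ell-1}$ act by $\omega\circ\det$. Then $Y=X(V_Y)$ for a subrepresentation $V_Y$ of $V$ with no regular constituent, and
$$
\frac{\dim V_Y}{\dim Y}=\begin{cases}q^{2\ell-2}(q^2+q+1)&\text{if $c(\zeta\omega^{-3})=\ell$;}\\ \beta_\ell&\text{otherwise.}\end{cases}
$$
\end{proposition}

\begin{proof}
After a twist, $\omega=\triv$. Let $\Pi$ be the projection of $V$ onto $\bigoplus_{A_{31}\neq0}V_A$, the sum of the eigenspaces of $U_{13}$ for characters of conductor $\ell$. Put $\MM=\C[B]Y=\C[B]\FF Y$.

The stabilizer of $\theta$ in $P$ is generated by $U$, $Q$, $P\cap K_\ell$ and the centre, so it preserves $Y$. Hence $\C[P]Y$ is the direct sum of translates of $Y$ indexed by the $P$-conjugates of $\theta$. The conjugates having conductor $\ell$ on $U_{13}$ form a single $B$-orbit, with $(q-1)q^{2\ell-1}$ elements. Therefore
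\begin{equation}\label{E:M}
\Pi\,\C[P]Y=\MM,\qquad \MM\cap X(V)=Y,\qquad\dim\MM=(q-1)q^{2\ell-1}\dim Y.
\end{equation}
The same argument applies to $P'$ and $\FF Y$, so
\begin{equation}\label{E:stable}
\Pi g\MM\subseteq\MM\qquad\text{for all }g\in P\cup P'.
\end{equation}

We next find the support $\mathscr A$ of $\MM$. A matrix in the support of $\FF Y$ has $A_{31}=1$ and second row zero. Conjugating by $B$, we see that for each $A\in\mathscr A$ the second row is a multiple of the third. Each element of $\mathscr A$ is also $B$-conjugate to a matrix $A$ in the support of $Y$, for which $A_{31}=1$ and $A_{32}=0$. The $(3,1)$ entry of $u_{21}(1)Au_{21}(-1)$ is then $1$, so this matrix lies in $\mathscr A$ by \eqref{E:stable}. It follows that the sum of the first two rows of $A$ is a multiple of the third as well. Thus $A$ has rank one. Its trace $\sigma$ is determined by $\zeta$, and is nonzero exactly when $c(\zeta)=\ell$.

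Let $\OO$ be the conjugacy class of matrices of rank one and trace $\sigma$. The $(q-1)q^3$ elements of $\OO$ with $A_{31}\neq0$ form a single $B$-orbit, which must be $\mathscr A$. It contains $A_0=\sigma E_{11}+E_{31}$. An element of $\mathscr A$ is determined by its entries other than $A_{13}$, that is, by its character on $P\cap K_{\ell-1}$ and $P'\cap K_{\ell-1}$. These groups preserve $\MM$ by \eqref{E:stable}, so $\MM=\bigoplus_{A\in\mathscr A}\MM_A$ with $\MM_A=\MM\cap V_A$.

Let $S$ be the stabilizer of $A_0$ in $K$. By \eqref{E:stable}, $\MM_{A_0}$ is stable under the group $S^\circ$ generated by $S\cap P$ and $S\cap P'$. We claim that $S^\circ=S$. First, $S^\circ$ contains $P\cap K_1$, $P'\cap K_1$ and $u_{32}(1)$. It therefore contains the commutator $u_{31}(x)$ of $u_{32}(1)$ and $u_{21}(x)$ for each $x\in\p$, and so contains $K_1$. Modulo $K_1$ and the centre, $S$ consists of the invertible matrices
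$$
\begin{bmatrix}1&0&0\\x&a&-\sigma x\\w&y&1-\sigma w\end{bmatrix}.
$$
Those with $w=y=0$ come from $P$, and those with $w=x=0$ from $P'$. If $\sigma=0$ these two subgroups generate, by the same commutator relation. If $\sigma\neq0$, the lower right block identifies the group with $\GL(2,\Fq)$, and the two subgroups contain the elementary matrices and $\diag(a,1)$. This proves the claim.

Consequently $V_Y=\C[K]\MM_{A_0}$ is the direct sum of translates of $\MM_{A_0}$ indexed by $\OO$, and $\Pi V_Y=\MM$. By \eqref{E:M} we get $X(V_Y)=Y$ and $\dim V_Y=|\OO|\,q^{2\ell-4}\dim Y$. Finally, $|\OO|=q^2(q^2+q+1)$ if $\sigma\neq0$, and $|\OO|=(q^2-1)(q^2+q+1)$ if $\sigma=0$.
\end{proof}

\begin{proposition}\label{P:stable}
Assume that $\pi^{K_\ell}\neq0$. Let $\Omega\subseteq\Xi_\ell$ be a ball of radius $\mu$ with $1\leq\mu<\ell$, and let $0\leq i,j\leq\mu$. If $D(\Omega)\leq\ell+\mu+\min\{i,j\}$, then $X^{i,j}(\Omega)=X(V)$ for a subrepresentation $V$ of $\pi^{K_\ell}$.
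\end{proposition}

\begin{proof}
Put $Y=X^{i,j}(\Omega)$. By Proposition~\ref{P:generate} and symmetry it suffices to show that $Y$ is $Q$-stable. Let $\Omega'\subseteq\Omega$ be a ball of radius $n$, where $1\leq n\leq i$. If $D(\Omega')\leq\ell+n+j$, then $E(\Omega')\subseteq Y$ by Corollary~\ref{C:model}(ii).

Otherwise $D(\Omega)<D(\Omega')+\mu-n$. By Lemma~\ref{L:balls}, each $\omega\in\Omega'$ then satisfies $c(\pi\omega^{-1})=b(\omega)=D(\Omega')$, so its $L$-factor is $1$. For $v\in Y[\omega]$, the exponents of $R_v$ are at most $j+\ell-D(\Omega')<-n$, and hence $f_v(\varpi^{-n})=0$.

It follows that $Y$ is the sum of some of the $E(\Omega')$ and of a $d(\R^\times)$-stable subspace on which $U_{21}$ acts trivially.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{T:main}
Let $\pi$ be an irreducible generic representation of $G$. Then
$$
\pi|_K\simeq\bigoplus_{\substack{\ell\geq0,\ \omega\in\Xi\\ c(\pi\omega^{-1})\leq\ell}}\bigl(\ell+1-c(\pi\omega^{-1})\bigr)\,\eta_{\ell,\omega}
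\ \oplus\bigoplus_{D(\Omega)=\ell+2\mu}\tau_{\ell,\Omega}
\ \oplus\bigoplus_{D(\Omega)<\ell+2\mu}\bigl(\tau^+_{\ell,\Omega}\oplus\tau^-_{\ell,\Omega}\bigr),
$$
where the last two sums run over pairs $(\ell,\Omega)$ with $\Omega$ a ball of radius $\mu$ and $1\leq\mu\leq\ell$. The representations $\eta_{\ell,\omega}$, $\tau_{\ell,\Omega}$ and $\tau^\pm_{\ell,\Omega}$ are irreducible and pairwise inequivalent.

If $\chi_1\in\Xi_\ell$, as may be arranged by twisting, then $\tau^+_{\ell,\Omega}$ is generated by $E(\Omega)$, $\tau^-_{\ell,\Omega}$ by $E'(\Omega)$, and $\tau_{\ell,\Omega}$ by either. These then have level $\ell$.
\end{theorem}

\begin{proof}
Twisting $\pi$ translates all the data, so we may assume that $\chi_1=\triv$. Let $\ell\geq1$ and let $(\ell,\Omega)$ be admissible. Each of the three terms of $D(\Omega)$ is at least $\mu$, and hence at most $\ell$. Therefore $\Omega\subseteq\Xi_\ell$ and $t_i\leq\ell$ on $\Xi_\ell$, and $\pi^{K_\ell}\neq0$ by (F2). So we fix $\ell\geq1$ with $\pi^{K_\ell}\neq0$ and classify the $K$-types of level $\ell$. Those of smaller level contribute nothing to $X$.

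Let $\tau\subset\pi$ be a $K$-type of level $\ell$, and suppose first that $X(\tau)=0$. The characters of $U$ which are trivial on $U\cap K_\ell$ but not on $U\cap K_{\ell-1}$ are all $P$-conjugate to $\theta$. So $U\cap K_{\ell-1}$ acts trivially on $\tau$. Its normal closure in $K/K_\ell$ is the determinant-one subgroup of $K_{\ell-1}/K_\ell$, so $K_{\ell-1}$ acts by some $\omega\circ\det$. If $\ell\geq2$, then (F2) gives $c(\omega)\leq t_1(\omega)\leq\ell-1$, which contradicts the definition of the level. Hence $\ell=1$ and $\tau=\eta_{0,\omega}$. This case is covered by Proposition~\ref{P:Hum}.

\emph{Construction.} Let $(\ell,\Omega)$ be admissible, with $\mu\geq1$. By Corollary~\ref{C:model}(ii), $E(\Omega)\subseteq X^{\mu,\mu}(\Omega)$. Since $E(\Omega)$ occurs only once in $X$, it generates an irreducible subrepresentation $\tau^+$, which has multiplicity one in $\pi$. Likewise $E'(\Omega)$ generates a $K$-type $\tau^-$ of multiplicity one. We have
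\begin{equation}\label{E:inside}
X(\tau^\pm)\subseteq X^{\mu,\mu}(\Omega).
\end{equation}
This follows from Proposition~\ref{P:stable} if $\mu<\ell$, and is trivial if $\mu=\ell$. Hence $\mu$ and $\Omega$ can be recovered from the actions of $Q$ and $Q'$ on $X(\tau^\pm)$. Different balls thus give inequivalent $K$-types. By Corollary~\ref{C:model}(iv) none of these is a harmonic, and the harmonics for different $\omega$ are inequivalent.

\emph{Exhaustion.} Let $\tau\subset\pi$ be a $K$-type of level $\ell$ with $X(\tau)\neq0$, and let $\mu$ be least such that $X(\tau)\subseteq X^{\mu,\mu}$. If $\mu=0$, then $\tau$ is a harmonic by Corollary~\ref{C:model}(iv), and its multiplicity is given by Proposition~\ref{P:Hum}. If $\mu\geq1$, then by Corollary~\ref{C:model}(iii) $X(\tau)$ contains $E(\Omega)$ or $E'(\Omega)$ for some ball $\Omega\subseteq\Xi_\ell$ of radius $\mu$. By Corollary~\ref{C:model}(ii), $b(\omega)\leq\ell+2\mu$ on $\Omega$. If $\kappa(\Omega)\leq1$, Lemma~\ref{L:balls}(ii) gives $D(\Omega)\leq\ell+2\mu$. If $\kappa(\Omega)\geq2$, the same bound holds because $t_i\leq\ell$ on $\Xi_\ell$. So $(\ell,\Omega)$ is admissible, and $\tau$ is $\tau^+$ or $\tau^-$.

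It remains to show that $\tau^+=\tau^-$ exactly when $(\ell,\Omega)$ is balanced.

\emph{The unbalanced case.} Here $\mu<\ell$, since $D(\Omega)\geq3\mu$. Proposition~\ref{P:stable} applies with $(i,j)=(\mu,\mu-1)$. The space $X^{\mu,\mu-1}(\Omega)$ contains $E(\Omega)$, by Corollary~\ref{C:model}(ii), but does not contain $E'(\Omega)$. Hence $\tau^+\neq\tau^-$.

\emph{The balanced case.} Suppose first that $\mu=\ell$, so $\Omega=\Xi_\ell$. Then $X(\tau)\supseteq E(\Omega)$ exactly when $\tau$ contains a character of the maximal unipotent subgroup $UU_{21}$ having conductor $\ell$ on both simple root groups. The same holds for $E'(\Omega)$ and $U'U_{32}$. All these characters are conjugate under monomial matrices, so $\tau^+=\tau^-$.

Now let $\mu<\ell$. By Corollary~\ref{C:model}(iii) it suffices to find $\omega\in\Omega$ and $v\in X(\tau^+)[\omega]$ with $f'_v(\varpi^{-\mu})\neq0$. If $b(\omega)=\ell+2\mu$ for some $\omega\in\Omega$, then $e_{\omega,\mu}$ lies in $X^{\mu,\mu}$ but not in $X^{\mu,\mu-1}$, and we are done.

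Suppose that there is no such $\omega$. Then $\mu\geq2$ and $\kappa(\Omega)\geq2$ by Lemma~\ref{L:balls}(ii), and $\kappa(\Omega)\neq3$ since $D(\Omega)>3\mu$. Renumber so that $t_1,t_2\leq\mu$ and $t_3=\ell$ on $\Omega$. If $c(\chi_1\chi_2^{-1})<\mu$, any $\omega$ with $c(\omega\chi_1^{-1})=\mu$ would satisfy $b(\omega)=\ell+2\mu$. So $c(\chi_1\chi_2^{-1})=\mu$, and $\pi$ is a principal series. Take $\omega=\chi_1$. Then $c(\pi\omega^{-1})=\ell+\mu$, and for some $\alpha\in\C^\times$
$$
L(s,\pi\omega^{-1})=(1-\alpha z)^{-1},\qquad L(1-s,\tilde\pi\omega)=(1-(\alpha qz)^{-1})^{-1}.
$$
For $v=e_{\omega,\mu}$ the polynomial $R_v$ is a multiple of $z^{-\mu}(1-\alpha z)$. The series \eqref{E:fprime} is then infinite, so $f'_v$ is not identically zero on $\R\setminus\{0\}$. Averaging $v$ over $U_{32}\subset Q'$ therefore gives a nonzero $v_1\in X(\tau^+)$. By \eqref{E:inside} it lies in $X^{\mu,0}[\omega]$, so $R_{v_1}$ is a multiple of $z^{-\mu}$. Now the series \eqref{E:f} for $v_1$ is infinite, so averaging $v_1$ over $U_{21}$ gives a nonzero $v_2\in X(\tau^+)\cap X^{0,\mu}[\omega]$. Here $R_{v_2}$ is a nonzero constant, and \eqref{E:fprime} shows that $f'_{v_2}(\varpi^{-\mu})\neq0$.
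\end{proof}

\begin{corollary}\label{C:multone}
In an irreducible smooth representation of $\GL(3,F)$, every $K$-type other than a harmonic has multiplicity at most one.
\end{corollary}

We turn to the dimensions. Those of the harmonics were given in Section~\ref{S:harmonics}. When $\mu=\ell=1$, the representation $\tau_{\ell,\Omega}$ is, up to a twist, the generic constituent of the representation $\pi^{K_1}$ of $\GL(3,\Fq)$, and so belongs to the classical list in \cite{Ste}. The next theorem covers all other cases.

\begin{theorem}\label{T:dim}
Let $(\ell,\Omega)$ be admissible, with $\ell\geq2$ and radius $\mu\geq1$.
\begin{enumerate}[(i)]
\item If the pair is not balanced, then $\dim\tau^\pm_{\ell,\Omega}=q^{\mu-1}(q-1)\beta_\ell$.
\item If it is balanced and $\kappa(\Omega)=0$, then $\dim\tau_{\ell,\Omega}=q^{\mu-1}(q-1)\beta_\ell$.
\item If it is balanced and $\kappa(\Omega)=1$, then $\dim\tau_{\ell,\Omega}=q^\mu\beta_\ell$.
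\item If it is balanced and $\kappa(\Omega)=2$, say $t_1,t_2\leq\mu$ on $\Omega$, then
$$
\frac{\dim\tau_{\ell,\Omega}}{q^{2\ell-2}(q^2+q+1)}=\begin{cases}q^{\mu-1}(q-1)&\text{if $r_1=r_2=\mu$;}\\ q^{\mu-1}(q+1)&\text{if $c(\chi_1\chi_2^{-1})=\mu$;}\\ |\Xi_\mu|+|\Xi_{\mu-1}|&\text{otherwise.}\end{cases}
$$
\item If it is balanced and $\kappa(\Omega)=3$, that is, if $\mu=\ell$, then
$$
\dim\tau_{\ell,\Omega}=q^{3\ell}(1-q^{-1})(1-q^{-2})(1-q^{-3})\prod_f(1-q^{-f})^{-1}.
$$
The product has one term $f=1$ for each distinct coset $\chi_i\Xi_{\ell-1}$ with $r_i<\ell$, and a term $f=n$ if an inducing representation $\delta$ of $\GL(n,F)$ has $r=\ell$.
\end{enumerate}
When $\pi^{K_\ell}\neq0$, the $K$-type in \textup{(v)} is the only regular $K$-type of level $\ell$ in $\pi$.
\end{theorem}

\begin{proof}
Twist so that $\pi^{K_\ell}\neq0$. Let $\tau$ be the $K$-type in question and let $\omega\in\Omega$.

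Suppose first that $\mu<\ell$. By \eqref{E:inside}, Proposition~\ref{P:generate} applies to $Y=X(\tau)$. It shows that $\tau$ is not regular, and the same argument applies to the harmonics. If all $t_i(\omega)<\ell$, then $\pi\omega^{-1}$ has depth less than $\ell-1$, so $c(\zeta\omega^{-3})<\ell$. Otherwise one $t_i(\omega)$ equals $\ell$ and the other two are at most $\mu$, which is case (iv). There the third index comes from a factor $\GL(1,F)$, and (F2) for the other factors gives $c(\zeta\omega^{-3})=\ell$. So it remains to compute $\dim X(\tau)$.

In case (i), Proposition~\ref{P:stable} applies to $X^{\mu,\mu-1}(\Omega)$ and to $X^{\mu-1,\mu-1}(\Omega)$. The space $X(\tau^+)$ lies in the first and meets the second trivially. By Corollary~\ref{C:model}(i) the quotient of these spaces has dimension $|\Omega|$. Hence $X(\tau^+)=E(\Omega)$, and symmetrically $X(\tau^-)=E'(\Omega)$.

In the balanced case, the proof of Theorem~\ref{T:main} shows that $X(\tau)$ is a complement in $X^{\mu,\mu}(\Omega)$ to the sum of the spaces $X^{n,n}(\Omega')$, where $\Omega'\subseteq\Omega$ has radius $n<\mu$ and $(\ell,\Omega')$ is admissible. Moreover
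$$
\dim X^{\mu,\mu}[\omega]=1+\sum_{t_i(\omega)\leq\mu}(\mu-t_i(\omega)).
$$
We shall also use that $\sum_{\omega\in\Xi_\mu}(\mu-c(\omega))=\sum_{n<\mu}|\Xi_n|=q^{\mu-1}$.

If $\kappa(\Omega)\leq1$, there is no such $\Omega'$, since $D(\Omega')\geq D(\Omega)-(\mu-n)>\ell+2n$. So $\dim X(\tau)=|\Omega|$ in case (ii). In case (iii) the single index comes from a factor $\GL(1,F)$, so $r_i=0$ and $\dim X(\tau)=|\Omega|+q^{\mu-1}=q^\mu$.

In case (iv), $(\ell,\Omega')$ is admissible exactly when $t_1,t_2\leq n$ on $\Omega'$. Put $\rho=\max\{r_1,c(\chi_1\chi_2^{-1})\}$, which is at most $\mu$. If $\rho\leq\mu-1$, there is a largest admissible $\Omega'$, namely $\chi_1\Xi_{\mu-1}$. Then $\dim X(\tau)[\omega]$ is $2$ on $\chi_1\Xi_{\mu-1}$ and $1$ on the rest of $\Omega$. If $\rho>\mu-1$, there is no admissible $\Omega'$. For $r_1=\mu-\frac12$ the dimensions are again $2$ and $1$ on these two sets. For $r_1=\mu$ they are all $1$. For $c(\chi_1\chi_2^{-1})=\mu$ they add up to $|\Omega|+2q^{\mu-1}$. This proves (iv).

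Finally let $\mu=\ell$, and let $\OO$ be the support of $\tau$. Let $\tau^\sharp$ be the sum of the $\tau_A$ for which the row vector $(0,0,1)$ is cyclic for $A$. It is stable under $P$. When $A_{31}=1$ and $A_{32}=0$, cyclicity means $A_{12}\neq0$. So the $\theta$-eigenspace of $\tau^\sharp$ is $E(\Xi_\ell)$, and in particular $\OO$ is regular. The characters of $U$ occurring in $\tau^\sharp$ are the $q^{2\ell-2}(q^2-1)$ conjugates of $\theta$, so $\dim\tau^\sharp=q^{3\ell-3}(q-1)(q^2-1)$. The stabilizer of $(0,0,1)$ in $\GL(3,\Fq)$ permutes the relevant $A$ simply transitively, and has order $q^3(q-1)(q^2-1)$. Hence
$$
\dim\tau=q^{3\ell-6}|\OO|=q^{3\ell-6}\,|\GL(3,\Fq)|\,/\,|\Fq[A]^\times|.
$$
Now $|\Fq[A]^\times|=q^3\prod(1-q^{-f})$, where $f$ runs over the degrees of the distinct irreducible factors of the characteristic polynomial of $A$. By Frobenius reciprocity, $\OO$ contains a block triangular matrix whose diagonal blocks lie in the supports of the spaces of level $\ell$ fixed vectors of the $\delta$. If $r<\ell$, then by (F2) and (F3) the block is a nilpotent matrix plus the scalar representing $\chi|_{1+\p^{\ell-1}}$. If $r=\ell$, the same facts show that the block is not a scalar plus a nilpotent. In that case $\delta$ is supercuspidal, so the characteristic polynomial of the block is a power of an irreducible polynomial \cite{Kut}. As $n$ is prime, it is irreducible. This proves (v).
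\end{proof}

\section{Dependence on the central character}\label{S:compare}

The following is the analogue for $\GL(3)$ of the second half of Casselman's theorem.

\begin{theorem}\label{T:compare}
Let $\pi$ and $\pi^*$ be irreducible generic representations whose central characters agree on $\R^\times$. There is an $n_0\geq1$ such that the following holds for all $\ell>3n_0$. The same pairs $(\ell,\Omega)$ of positive radius are admissible for $\pi$ and for $\pi^*$, the same ones are balanced, and the corresponding $K$-types are isomorphic. Consequently the parts of level $\ell$ of $\pi$ and $\pi^*$ differ, in the Grothendieck group of $K$, by
$$
\sum_{\omega\in\Xi_{n_0}}\bigl(c(\pi^*\omega^{-1})-c(\pi\omega^{-1})\bigr)\,[\eta_{\ell,\omega}].
$$
\end{theorem}

\begin{proof}
After an unramified twist the central characters are equal. Then $\pi\omega^{-1}$ and $\pi^*\omega^{-1}$ have the same $\epsilon$-factor when $c(\omega)$ is large \cite{JS}. Choose $n_0$ so that this holds for $c(\omega)>n_0$ and so that both representations have $K_{n_0}$-fixed vectors. For $c(\omega)>n_0$ we then have $t_i(\omega)=c(\omega)$, and the $L$-factors are trivial. For $\omega\in\Xi_{n_0}$ we have $b(\omega)\leq3n_0$. The last assertion therefore follows from the others and Theorem~\ref{T:main}.

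Let $\Omega$ have radius $\mu$ with $1\leq\mu<\ell$. If $\Omega$ misses $\Xi_{n_0}$, then $D(\Omega)=3c(\omega)$ and $\kappa(\Omega)=0$ for both representations. If it meets $\Xi_{n_0}$, then $D(\Omega)\leq3\max\{\mu,n_0\}<\ell+2\mu$ for both. So the admissible and the balanced pairs agree. Let $\tau\subset\pi$ and $\tau^*\subset\pi^*$ be the $K$-types generated by $E(\Omega)$. We are in case (i) or (ii) of Theorem~\ref{T:dim}, so $X(\tau)$ and $X(\tau^*)$ are both identified with $E(\Omega)$.

The resulting isomorphism $X(\tau)\to X(\tau^*)$ commutes with $Q$, and we claim that it commutes with $Q'$. By Corollary~\ref{C:model}(ii), the $e_{\omega,\mu}$ with $\omega\in\Xi_{n_0}$ are fixed by $U_{32}$ on both sides. The span of the remaining $e_{\omega,\mu}$ is the only $d(\R^\times)$-stable complement, so it is $Q'$-stable too. On this span the isomorphism preserves $f'_v$, by \eqref{E:fprime}. This proves the claim. By Proposition~\ref{P:generate}, the graph of the isomorphism is $X(V)$ for a subrepresentation $V$ of $\tau\oplus\tau^*$. As $V$ is none of $0$, $\tau$, $\tau^*$ and $\tau\oplus\tau^*$, we get $\tau\simeq\tau^*$. The argument for $E'(\Omega)$ is symmetric.

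It remains to treat the regular $K$-type $\tau$ of level $\ell$. Since $\pi$ is generated by a $K_{n_0}$-fixed vector, Mackey theory and the Cartan decomposition give a nonzero $v\in\tau$ fixed by $K\cap gK_{n_0}g^{-1}$, for some $g=\diag(\varpi^{-m_1-m_2},\varpi^{-m_2},1)$ with $m_1,m_2\geq0$. This group contains $B\cap K_{\ell-1}$. Any vector of $\tau$ fixed by $B\cap K_{\ell-1}$ is supported on strictly upper triangular matrices, and regularity forces $A_{12}A_{23}\neq0$. Such a vector, if nonzero, is thus fixed by neither $U_{21}(\p^{\ell-1})$ nor $U_{32}(\p^{\ell-1})$. Hence $n_0+m_i\geq\ell$, so $m_i\geq n_0$, and $v$ is fixed by $U_{12}$, $U_{23}$ and $B\cap K_{n_0}$. Therefore $\tau$ contains a $B$-eigenvector whose character $(\nu_1,\nu_2,\nu_3)$ lies in $\Xi_{n_0}^3$.

This eigenvector is not fixed by $U_{21}(\p^{\ell-1})$. The module which it generates under the upper left copy of $\GL(2,\R)$ thus contains the constituent of level $\ell$ of the principal series $(\nu_1,\nu_2)$. Since $\ell\geq2n_0$, that constituent depends only on $\nu_1\nu_2$; see \cite{Cas} or \cite[\S4]{Hum}. So $\tau$ contains a $B$-eigenvector with character $(\triv,\nu_1\nu_2,\nu_3)$. Repeating the argument in the lower right corner gives one with character $(\triv,\triv,\zeta)$. Hence $\tau$ is the unique regular $K$-type of level $\ell$ in $\Ind_B^K(\triv,\triv,\zeta)$, and so is $\tau^*$.
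\end{proof}

\section{Examples}\label{S:examples}

We finish by specializing the results of Section~\ref{S:irred}.

\begin{example}\label{Ex:1}
For any character $\chi=(\chi_1,\chi_2,\chi_3)$ of $B$, the representation $\Ind_B^K\chi$ is the restriction of an irreducible principal series. Theorems~\ref{T:main} and \ref{T:dim} decompose it, with
$$
D(\Omega)=\sum_{i=1}^3\max\{\mu,c(\omega\chi_i^{-1})\}\qquad(\omega\in\Omega).
$$
As in \cite{CN}, arrange that $\chi_1=\triv$ and $M=c(\chi_2)\leq N=c(\chi_3)=c(\chi_2\chi_3^{-1})$. For $\ell\geq\max\{N,1\}$, the principal series of $\GL(3,\R/\p^\ell)$ is the sum of the terms indexed by integers at most $\ell$.

The least value of $c(\pi\omega^{-1})$ is $M+N$, attained at $\omega=\triv$. So the largest multiplicity in this finite principal series is $\max\{1,\ell+1-M-N\}$, and it is multiplicity free exactly when $\ell\leq M+N$. For $\ell\geq2$ it has exactly one regular constituent, which occurs once. This is the case $n=3$ of the conjecture in \cite{Par}.
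\end{example}

\begin{example}\label{Ex:2}
Take $M=1$ and $N=2$, as in \cite[Example~5.2]{CN}, with $q>3$. Table~\ref{T:ex} lists the $K$-types of level $4$. Their dimensions, counted with multiplicity, add up to $q^2(q^2+q+1)\beta_4$, which is indeed $\dim\pi^{K_4}-\dim\pi^{K_3}$.

\begin{table}[ht]
\begin{tabular}{|clcccl|}
\hline
$\mu$ & Balls & $D$ & $K$-types & Mult. & Dimension\\ \hline
$0$ & $\chi_1$, $\chi_2$ & $3$ & $2$ & $2$ & $\beta_4$\\
$0$ & $\chi_3$, other points of $\Xi_1$ & $4$ & $q-2$ & $1$ & $\beta_4$\\
$1$ & $\Xi_1$, $\chi_3\Xi_1$ & $4$, $5$ & $4$ & $1$ & $(q-1)\beta_4$\\
$1$ & other balls in $\Xi_2$ & $6$ & $q-2$ & $1$ & $(q-1)\beta_4$\\
$2$ & $\Xi_2$ & $6$ & $2$ & $1$ & $q(q-1)\beta_4$\\
$3$ & $\Xi_3$ & $9$ & $2$ & $1$ & $q^2(q-1)\beta_4$\\
$4$ & $\Xi_4$ & $12$ & $1$ & $1$ & $q^3(q-1)\beta_4$\\ \hline
\end{tabular}
\medskip
\caption{The $K$-types of level $4$ when $M=1$ and $N=2$.}\label{T:ex}
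\end{table}

Campbell and Nevins found that their summand $V_{(2,3,4)}$ has dimension $(q-2)\beta_4$ and self-intertwining number $q-2$. They conjectured that it is a sum of $q-2$ distinct irreducibles of dimension $\beta_4$. Its constituents have level $4$, and by the table only the harmonics are small enough to occur. So it is a sum of $q-2$ harmonics, and the intertwining number forces these to be distinct. This proves their conjecture.
\end{example}

\begin{example}\label{Ex:3}
Let $\pi$ be supercuspidal, of minimal conductor $3r$ among its twists. Then $D(\Omega)=3\max\{\mu,r,c(\omega)\}$ for $\omega\in\Omega$. The harmonics first appear at level $3r$ and first repeat at level $3r+1$, so $\pi^{K_\ell}$ is multiplicity free exactly when $\ell\leq3r$.
\end{example}

\end{document}
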